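# Starobinsky-Type Inflation With Complete Homogeneous Kähler Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pallis and Toumbas gave a Hubble-scale mass to the stabilizer field of Starobinsky supergravity by placing it on the sphere $SU(2)/U(1)$. Their superpotential is singular at a point of that sphere, and no symmetric Kähler manifold avoids this if the gravitino is light. We remove the singularity by using the Siegel–Jacobi space, which is complete and homogeneous but not symmetric. With two chiral superfields we obtain the exact Starobinsky potential, and every other scalar has mass squared at least $2H^2$. We prove that no other homogeneous two-field geometry gives a heavy stabilizer, and that $2H^2$ is optimal for single-stabilizer models on homogeneous manifolds of any dimension. With three superfields, the original $R$-symmetric superpotential is retained and the inflationary valley is a global minimum. With four, the original masses are reproduced for every value of the sphere's curvature.

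*Keywords:* Cosmology of Theories Beyond the Standard Model, Supergravity Models

## 1. Introduction

The Starobinsky model [1] remains a reference point for CMB observations, with spectral index $n_{\rm s}\simeq0.965$ and tensor-to-scalar ratio $r\simeq0.004$. Its usual embeddings in *supergravity* (SUGRA) contain an inflaton multiplet and a stabilizer $S$ [2, 3]. The superpotential $W$ vanishes at $S=0$, and the F-term of $S$ drives inflation.

The difficulty is to make $S$ heavy, since it is tachyonic on the no-scale manifold $SU(2,1)/(SU(2)\times U(1))$. The known remedies each have a cost:

- A quartic term in the Kähler potential $K$ [3, 4] spoils the homogeneity of the manifold.
- A nilpotent $S$ [5] realizes supersymmetry nonlinearly.
- Single-superfield models on hyperbolic space [6] have a heavy gravitino during inflation.
- An added dilaton gives $m_S^2=H^2$ [7], but must itself be stabilized.

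Pallis and Toumbas (PT) [8, 9] found a remedy that keeps a symmetric metric and $W=0$ during inflation. They take

$$K=-n_{11}\ln\big(c_TT^m+c_T\bar T^m\big)+n_2\ln\Big(1+\frac{|S|^2}{n_2}\Big),\qquad W=\lambda S\big(T^n-(2c_T)^{-n/m}\big),\tag{1.1}$$

with $2n=m\,n_{11}$. On the plateau $m_S^2=6H^2/n_2$, so $S$ is heavy for $n_2\le6$. This mechanism is still in current use [10].

PT ask whether the field space can be globally $SU(1,1)/U(1)\times SU(2)/U(1)$, for instance in string theory. In the model (1.1) it is not. The invariant $e^K|W|^2$ diverges at $S=\infty$, which lies at finite distance. The inflationary analysis is unaffected, but the theory lives on a punctured sphere, which is neither complete nor homogeneous. By an observation of Witten and Bagger [11], every nonzero superpotential on the sphere has such a singularity.

We show that the compact factor is unnecessary. The mass of $S$ requires positive curvature in its direction, and a flat submanifold that is not totally geodesic supplies this through the Gauss equation. The simplest homogeneous example is the Siegel–Jacobi space $\mathcal J_N$. Its geometry is well known [12], as is the occurrence of positive curvature on noncompact homogeneous Kähler manifolds [13]. To our knowledge, the models below are the first with a heavy stabilizer, a homogeneous target and a nowhere singular superpotential. We also prove a uniqueness theorem and a sharp mass bound for such models.

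Sec. 2 gives the set-up. Sec. 3 contains the general bounds and three explicit models, whose dynamics is analyzed in Sec. 4. We conclude in Sec. 5. Appendix A proves the geometric inequality behind the mass bound. The reduced Planck mass is set to one, and a bar denotes complex conjugation.

## 2. The Set-up in SUGRA

We consider chiral multiplets on a connected Kähler manifold $\mathcal M$ of complex dimension $d\geq2$, with metric $g_{a\bar b}=K_{a\bar b}$ and no D-terms. Define

$$F_a=e^{K/2}D_aW,\qquad Z_{ab}=e^{K/2}D_aD_bW,\qquad m_{3/2}=e^{K/2}|W|,\qquad V=|F|^2-3m_{3/2}^2 .$$

Our curvature convention is $R_{a\bar bc\bar d}=-K_{ac\bar b\bar d}+g^{e\bar f}K_{ac\bar f}K_{\bar b\bar de}$. For unit vectors, $R(w,v)=R_{w\bar wv\bar v}$ is the bisectional curvature and $R(v)=R(v,v)$ is the holomorphic sectional curvature. The sphere in (1.1) has $R(v)=2/n_2$.

The standard derivatives of the potential are [3, 14]

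$$V_a=Z_{ab}\bar F^b-2F_ae^{K/2}\bar W,\tag{2.1a}$$

$$V_{a\bar b}=g_{a\bar b}\big(|F|^2-2m_{3/2}^2\big)-F_a\bar F_{\bar b}+R_{a\bar bc\bar d}\bar F^cF^{\bar d}+Z_{ac}\bar Z_{\bar b}{}^{c}.\tag{2.1b}$$

Let $v$ be the unit vector along $\bar F^a$, the goldstino direction. Let $m_1^2\le m_2^2\le\dots$ be the eigenvalues of the covariant Hessian of $V$ for canonical real fields. Where $V>0$ we set

$$H^2=V/3,\qquad \epsilon=g^{a\bar b}V_aV_{\bar b}/V^2,\qquad\eta=m_1^2/V .$$

In slow roll $\epsilon,|\eta|\ll1$, and $m_2$ is the mass of the lightest spectator. As in Ref. [8], a field is *heavy* if its mass is at least $H$.

At a point with $W=0$, Eq. (2.1) gives $|Zv|^2=\epsilon V$. For any unit vector $w\perp v$ it follows that

$$V_{v\bar v}=V\big(R(v)+\epsilon\big),\qquad V_{w\bar w}=V\big(1+R(w,v)\big)+|Zw|^2 .\tag{2.2}$$

The trace of the Hessian on the real plane $\mathbb Cw$ is $2V_{w\bar w}$. Its trace on any $k$-dimensional subspace is at least $m_1^2+\dots+m_k^2$.

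We use three definitions.

1. A model is *regular* if $\mathcal M$ is complete and $W$ is holomorphic everywhere. Charts may be glued by Kähler transformations.
2. $\mathcal M$ is *homogeneous* if its holomorphic isometries act transitively.
3. A model has a *single stabilizer* if a holomorphic isometric involution $\sigma$ fixes a hypersurface $\Sigma$ pointwise, $W$ vanishes on $\Sigma$, and inflation takes place in $\Sigma$.

The last definition covers all models with $K$ even and $W$ odd under $S\to-S$. The number of other fields is arbitrary.

**Lemma** (cf. [11]). *In a regular model, $W$ vanishes on every compact immersed complex submanifold of positive dimension.*

*Proof.* Otherwise $G=K+\ln|W|^2$ attains a finite maximum on the submanifold. At that point $G_{a\bar b}=g_{a\bar b}$ is positive definite, which is impossible. ∎

## 3. Starobinsky-Type Inflation & Homogeneous Kähler Manifolds

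We first exclude symmetric spaces (Sec. 3.1) and determine what homogeneous spaces allow (Sec. 3.2). The models are constructed in Secs. 3.3–3.5.

### 3.1 Symmetric Kähler manifolds

The following statement combines the Lemma with the sgoldstino bound of Ref. [14].

**Theorem 1.** *In a regular model on a Hermitian symmetric space, at every point with $V>0$,*

$$\tfrac12\big(m_1^2+m_2^2\big)\le2m_{3/2}^2+4m_{3/2}\sqrt{\epsilon V}+\epsilon V.\tag{3.1}$$

*Hence slow roll with $m_{3/2}\ll H$ and heavy spectators is impossible.*

*Proof.* The universal cover is a product of a flat space, a compact factor and a factor of noncompact type [15]. If the compact factor is nontrivial, the Lemma gives $W\equiv0$. Otherwise $R(v)\le0$, and (2.1b) gives $V_{v\bar v}\le|Zv|^2-2m_{3/2}^2$. Since $|F|^2\ge V$, Eq. (2.1a) gives $|Zv|\le2m_{3/2}+\sqrt{\epsilon V}$. ∎

The dilaton model [7] is consistent with this result. It has $R(v)=-2/3$, and the unstabilized dilaton contributes $\epsilon=1$. Eq. (2.2) then gives $m_S^2=H^2$, so that mass is supplied by the dilaton's slope.

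### 3.2 General homogeneous Kähler manifolds

The Siegel–Jacobi space $\mathcal J_N$, with $N>0$, is $\{\operatorname{Im}\tau>0\}\times\mathbb C$ with Kähler potential and metric

$$K=-N\ln\operatorname{Im}\tau+\frac{2(\operatorname{Im}z)^2}{\operatorname{Im}\tau},\qquad ds^2=\frac{N|d\tau|^2}{4(\operatorname{Im}\tau)^2}+\frac{1}{\operatorname{Im}\tau}\Big|dz-\frac{\operatorname{Im}z}{\operatorname{Im}\tau}d\tau\Big|^2 .\tag{3.2}$$

The group $SL(2,\mathbb R)\ltimes\mathbb R^2$ acts transitively on it by holomorphic isometries [12], so it is complete. Appendix A proves the following result.

**Proposition.** *Let $\mathcal M$ be a homogeneous Kähler manifold. Let $\sigma$ be a holomorphic isometry fixing $p$, whose differential is $-1$ on $\mathbb Cv$ and $+1$ on $v^\perp$. If $R(v)>0$, at least one of the following holds.*

*(a) A compact complex curve passes through $p$ tangent to $v$.*

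*(b) There is a unit vector $w\perp v$ with $R(w,v)\le-R(v)$.*

*If $d=2$ and (a) fails, $\mathcal M$ is covered by $\mathcal J_N$ with $N=1/R(v)$.*

Without a compact curve, the curvature that lifts $S$ must therefore lower the mass of another field by at least as much.

**Theorem 2.** *Consider a regular single-stabilizer model on a homogeneous manifold, at a point of $\Sigma$ with $V>0$. If $R(v)\le0$, then $m_1^2+m_2^2\le6\epsilon H^2$, so slow roll leaves a light spectator. If $R(v)>0$, then in every dimension*

$$m_1^2+m_2^2+m_3^2+m_4^2\le6(1+2\epsilon)H^2,\qquad\text{hence}\qquad m_2^2\le(2+4\epsilon-\eta)H^2 .\tag{3.3}$$

*If $R(v)>0$ and $d=2$, the manifold is covered by $\mathcal J_N$.*

*Proof.* Since $W|_\Sigma=0$, the vector $v$ is normal to $\Sigma$. The first claim follows from (2.2).

Let $R(v)>0$. In case (a) the Lemma would give $D_vW=0$, contradicting $V>0$. So (b) holds, and the claim for $d=2$ follows from the Proposition.

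The fixed set $\Sigma$ is totally geodesic and $W$ vanishes on it, so $Z$ vanishes on pairs of tangent vectors. Thus $|Zw|^2=|Z(w,v)|^2\le|Zv|^2=\epsilon V$. By (2.2) and (b),

$$V_{v\bar v}+V_{w\bar w}\le V\big(1+R(v)+R(w,v)+2\epsilon\big)\le V(1+2\epsilon).$$

Twice the left-hand side is the trace of the Hessian on a four-dimensional subspace. ∎

The case $d=2$ is distinguished for another reason. The zeros of $\partial_SW$ on $\Sigma$ are supersymmetric Minkowski vacua, and they form a set of complex dimension $d-2$. An isolated vacuum on $\Sigma$ therefore requires $d=2$.

### 3.3 The $\mathcal J_N$ manifold (Model I)

Let $\Phi=u+i\theta$ with $|\theta|<\pi/2$. In the global coordinates $(\Phi,S)$ of Appendix A.1 we take

$$K=-N\ln\cos\theta+\frac{|S|^2-\sin\theta\,\operatorname{Im}S^2}{\cos\theta},\qquad W=Sf(\Phi)-\frac{S^3}{N}f'(\Phi),\tag{3.4}$$

$$f(\Phi)=\mu\big(1-e^{-q\Phi}\big),\qquad\mu,q>0 .\tag{3.5}$$

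As in Ref. [16], this Kähler gauge makes the shift symmetry in $u$ manifest. The superpotential is entire, and $K$ has no term quartic in $S$.

The potential and metric are invariant under $S\to-S$ and under complex conjugation of both fields. The common fixed line $\theta=S=0$ is therefore a geodesic and a consistent trajectory. It ends in a supersymmetric Minkowski vacuum at $u=0$.

At $\theta=0$ we have $K=|S|^2$ and

$$ds^2=\tfrac N4|d\Phi|^2+\big|dS-\tfrac12\bar S\,d\Phi\big|^2 .\tag{3.6}$$

On the trajectory $K_{SS\bar\Phi}=-1/2$, so $\Gamma^\Phi_{SS}=-2/N$ and $R(v)=1/N$. This component of the connection vanishes under the symmetry assumptions of Ref. [3]. That is why $S^2$ terms in $K$ were found there not to help.

From (3.6), at $\theta=0$,

$$V=e^{|S|^2}\Big[|D_SW|^2+\tfrac4N\big|D_\Phi W+\tfrac12\bar SD_SW\big|^2-3|W|^2\Big].$$

Up to terms of third order in $S$,

$$D_SW=f(1+|S|^2)-\tfrac3NS^2f',\qquad D_\Phi W+\tfrac12\bar SD_SW=Sf'+\tfrac12f\bar S .$$

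Hence

$$V=f^2+\frac{f^2+4f'^2}{N}|S|^2-\frac{ff'}{N}\big(S^2+\bar S^2\big)+O(S^4).\tag{3.7}$$

The last displayed term cancels in the covariant Hessian, because

$$\nabla_S\nabla_SV=-\frac{2ff'}{N}-\Gamma^\Phi_{SS}\,ff'=0 .$$

The two components of $S$ are therefore degenerate. This is the purpose of the cubic term in $W$. Without it their masses squared would be $(f^2+4f'^2\pm6ff')/N$, and one would turn negative near the end of inflation.

At $S=0$ the potential is $|f(\Phi)|^2\cos^{1-N}\theta$. The canonical inflaton is $\phi=\sqrt{N/2}\,u$. Expanding in $\theta$, we find

$$V_{\rm I}=f^2,\qquad m_S^2=\frac{f^2+4f'^2}{N},\qquad m_\theta^2=\frac{2(N-1)f^2+4(f'^2-ff'')}{N}.\tag{3.8}$$

These formulas hold for any holomorphic $f$ that is real on the real axis.

Adding $V_{{\rm I},\phi\phi}=4(f'^2+ff'')/N$ shows that the four eigenvalues sum to $2V_{\rm I}(1+2\epsilon)$. The first inequality in (3.3) is thus an equality along the whole trajectory.

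On the plateau, $m_S^2=3H^2/N$ and $m_\theta^2=6(1-1/N)H^2$. Both fields are heavy for $6/5\le N\le3$. For $N=3/2$ both masses squared equal $2H^2$, so **the constant 2 in Theorem 2 is optimal**.

### 3.4 The $SU(1,1)/U(1)\times\mathcal J_3$ manifold (Model II)

We now keep the inflaton sector and the superpotential of PT. Put $e^\Phi=2c_TT^m$ in (1.1). After a Kähler transformation, the first term of $K$ becomes $K_0=-n_{11}\ln\cos\theta$. The superpotential becomes $W=Sf(\Phi)$, with $f$ as in (3.5), $q=n_{11}/2$ and $\mu=\lambda(2c_T)^{-n_{11}/2}$.

We replace the sphere by $\mathcal J_N$ in its disk coordinates $(Y,S)$, with $|Y|<1$:

$$K=K_0-N\ln\delta+Q,\qquad\delta=1-|Y|^2,\qquad Q=\frac{|S|^2+\operatorname{Re}(S^2\bar Y)}{\delta}\ge0 .\tag{3.9}$$

The continuous $R$ symmetry survives, with charges $1,1,2$ for $W,S,Y$. The trajectory is $\theta=S=Y=0$, and on it $V_{\rm I}(u)=f(u)^2$.

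**Theorem 3.** *For $N=3$, everywhere on the field space,*

$$V\ \ge\ V_{\rm I}(u)\,\big(1+|Y|^2+Q/3\big).\tag{3.10}$$

*Thus $V\ge0$, and the trajectory minimizes $V$ globally on every slice of constant $u$.*

*Proof.* Let $P=K_S=(\bar S+S\bar Y)/\delta$. Then $K_Y=N\bar Y/\delta+P^2/2$, and the metric of the second factor is

$$\frac{N|dY|^2}{\delta^2}+\frac{|dS+P\,dY|^2}{\delta}.$$

It follows that $V=e^K\big(|f|^2U+K_0^{\Phi\bar\Phi}|S|^2|D_\Phi f|^2\big)$, where

$$U=\delta\,|1+SP|^2+\frac{\delta^2}{N}\Big|\frac{NS\bar Y}{\delta}-P-\frac{SP^2}{2}\Big|^2-3|S|^2 .$$

Use the $R$ symmetry to take $S\ge0$. Set $t=S^2/\delta$ and $y=1+\bar Y$, so that $Q=t\operatorname{Re}y$. Then

$$\frac U\delta=|1+ty|^2+\frac tN\Big|N-(N-1)y+\frac{ty^2}{2}\Big|^2-3t .\tag{3.11}$$

For $N=3$ the term $-3t$ cancels, and we obtain

$$\Lambda\equiv\frac U\delta=1-2Q+2Q^2+\frac{t|y|^2}{12}\,|4-ty|^2>0 .$$

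Also $e^{K_0}|f|^2\ge V_{\rm I}(u)$, because $\cos\theta\le1$ and $|1-e^{-q\Phi}|\ge|1-e^{-qu}|$. Hence $V\ge V_{\rm I}\,e^Q\Lambda/\delta^2$. It remains to show that

$$e^Q\Lambda\ge\delta+Q/3 .\tag{3.12}$$

For $Q\ge1$ this follows from $\Lambda\ge1$.

For $Q<1$ we use $t|y|^2\ge(1-|Y|)Q$ and $|4-ty|^2\ge16-8Q$. These give

$$\Lambda\ge1-\tfrac13(2+4|Y|)Q+\tfrac43Q^2 .$$

Multiplying by $1+Q\le e^Q$ and completing the square in $|Y|$, we find

$$e^Q\Lambda-\delta\ge\Big(|Y|-\tfrac23Q(1+Q)\Big)^2+\frac Q3+\frac{2Q^2}{9}+\frac{4Q^3(1-Q)}{9}\ge\frac Q3 .$$

This proves (3.12), and (3.10) follows. ∎

The value $N=3$ is singled out from both sides. On the plateau $m_S^2=3H^2/N$, so a heavy stabilizer needs $N\le3$. For $N<3$, take $\theta=0$ and let $y\to0$ at fixed $t$. By (3.11),

$$\frac{V}{\delta e^KV_{\rm I}}\to1-(3-N-\epsilon)\,t,$$

which is negative for large $t$ once $\epsilon<3-N$.

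### 3.5 The $SU(1,1)/U(1)\times\mathcal J_N\times\mathbb C$ manifold (Model III)

The bound (3.3) can be passed with a second field $X$ that is odd under the $R$ parity, of $R$ charge $-1$. We take

$$K=K_0-N\ln\delta+Q+|X|^2,\qquad W=Sf(\Phi)+\mu_1X\Big(Y+\frac{S^2}{2N}\Big),\qquad\mu_1\ge\mu .\tag{3.13}$$

The manifold is again homogeneous and $W$ is entire.

At $\theta=0$, to second order in $S,Y,X$, the contributions to $e^{-K}V$ are

$$\delta|D_SW|^2=f^2\big(1-|Y|^2+2|S|^2\big)+\frac{\mu_1f}{N}\big(XS+\bar X\bar S\big),$$

$$\frac{\delta^2}{N}|D_YW-PD_SW|^2=\frac1N|\mu_1X-f\bar S|^2,\qquad|D_XW|^2=\mu_1^2|Y|^2,$$

together with $(4f'^2/n_{11}-3f^2)|S|^2$. The $XS$ terms cancel. Multiplying by $e^K=1+|S|^2+N|Y|^2+|X|^2$ gives

$$V=f^2+\Big(\frac{f^2}{N}+\frac{4f'^2}{n_{11}}\Big)|S|^2+\big((N-1)f^2+\mu_1^2\big)|Y|^2+\Big(f^2+\frac{\mu_1^2}{N}\Big)|X|^2+\dots\tag{3.14}$$

Setting $\mu_1=0$ and dropping $X$ gives the corresponding expansion for Model II. In both models $V=|f|^2/\cos^{n_{11}}\theta$ when the other fields vanish, which determines $m_\theta^2$.

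For $N=n_2/2$, the masses of $S$ and $\theta$ coincide with those of the PT model at every point of the trajectory. This holds for every $n_2>0$, so the stabilizer can be made arbitrarily heavy.

For $u\ge0$ we have $f^2\le\mu_1^2$, and the two new fields have mass squared at least $3H^2$. For $n_2<3$ all spectators exceed $2H^2$. The single-stabilizer hypothesis of Theorem 2 therefore cannot be dropped.

## 4. Inflation Analysis

### 4.1 Potential and mass spectrum

Let $n_\Phi=N$ in Model I and $n_\Phi=n_{11}$ in Models II and III. With $\phi=\sqrt{n_\Phi/2}\,u$, all three models give

$$V_{\rm I}=\mu^2(1-E)^2,\qquad E=e^{-b\phi},\qquad b=q\sqrt{2/n_\Phi}.\tag{4.1}$$

The inflaton mass at the vacuum is $m_\phi=\sqrt2\,b\mu$.

The exact Starobinsky potential has $b=\sqrt{2/3}$. It arises in the optimal version of Model I for $N=3/2$ and $q=1/\sqrt2$. Models II and III give the PT family $b=\sqrt{n_{11}/2}$.

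Using $4f'^2/n_\Phi=m_\phi^2E^2$ and $4(f'^2-ff'')/n_\Phi=m_\phi^2E$, we obtain the exact spectra in Table 1.

| Field | Model I | Model II ($N=3$) | Model III ($N=n_2/2$) |
|---|---|---|---|
| $S$ | $3H^2/N+m_\phi^2E^2$ | $H^2+m_\phi^2E^2$ | $6H^2/n_2+m_\phi^2E^2$ |
| $\theta$ | $6(1-1/N)H^2+m_\phi^2E$ | $6H^2+m_\phi^2E$ | $6H^2+m_\phi^2E$ |
| $Y$ | – | $2H^2$ | $3H^2+(\mu_1^2-3H^2)/N$ |
| $X$ | – | – | $3H^2+\mu_1^2/N$ |

**Table 1.** Masses squared along the trajectory, with $H^2=V_{\rm I}/3$.

The terms proportional to $m_\phi^2$ are positive, so the plateau ratios are lower bounds at all times. In Models I and III every scalar is massive at the vacuum. In Model II the field $Y$ becomes a flat direction there, as Sec. 3.2 shows it must.

### 4.2 Stability of the rolling solution

The spectators are odd under symmetries of the background. They therefore do not mix with the inflaton or the metric at linear order. Their effective masses do receive velocity-dependent terms, which can cause geometric destabilization [17].

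The kinetic term $\dot\phi^2/(2\cos^2\theta)$ lowers $m_\theta^2$ by $2\dot\phi^2/n_\Phi$. In Model I, Eq. (3.6) also lowers $m_S^2$ by $\dot\phi^2/2N$. The cross term in (3.6), after integration by parts and use of the inflaton equation, cancels the $S^2$ term of (3.7). The other fields lie in separate factors and receive no shift.

Consider a solution released from rest at any $\phi>0$. While $\phi>0$, its speed $s=-\dot\phi$ is nonnegative and obeys

$$\dot s=V_{{\rm I},\phi}-\sqrt{3V_{\rm I}+\tfrac32s^2}\;s .$$

So $s$ decreases whenever it exceeds $s_*=V_{{\rm I},\phi}/\sqrt{3V_{\rm I}}=\sqrt{2/3}\,m_\phi E$. Since $s_*$ grows as the field descends, $s$ never exceeds it:

$$\dot\phi^2\le\tfrac23\,m_\phi^2E^2 .\tag{4.2}$$

For $n_\Phi\ge4/3$, both shifts are then no larger than the corresponding $m_\phi^2$ terms of Table 1. In particular, in Model I with $N=3/2$, every spectator has effective mass squared at least $2H^2$ until the inflaton reaches the minimum. No slow-roll approximation enters this statement.

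### 4.3 Observables

With heavy spectators the predictions are those of the single-field potential (4.1). To leading order in the number of e-folds $N_\star$,

$$n_{\rm s}\simeq1-\frac{2}{N_\star},\qquad r\simeq\frac{8}{b^2N_\star^2},\qquad m_\phi\simeq\frac{2\pi\sqrt{6A_{\rm s}}}{N_\star},\tag{4.3}$$

where $A_{\rm s}\simeq2.1\cdot10^{-9}$ is the scalar amplitude. For $N_\star=55$ and $b^2=2/3$, this gives $n_{\rm s}\simeq0.964$, $r\simeq0.004$ and $m_\phi\simeq3\cdot10^{13}$ GeV, in agreement with Ref. [8].

Eqs. (3.8) and (3.14) hold for general $f$. The stabilization therefore also applies to deformed plateaus, such as those used to fit the larger $n_{\rm s}$ reported by ACT [18].

## 5. Conclusions

A heavy stabilizer with a light gravitino requires neither a compact factor nor a singular superpotential. No symmetric space achieves this, but the Siegel–Jacobi space does.

Model I uses the same number of fields as the PT model, on the only homogeneous geometry that works with two fields. It attains the sharp bound $m^2=2H^2$, which holds in every dimension for single-stabilizer models. Model II retains the PT superpotential and has a globally stable valley. Model III reproduces the PT masses for all values of $n_2$.

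Three limitations remain. Global positivity of $V$ is proved only for Model II, whereas for Models I and III we prove linear stability of the trajectory. The coefficients of the $S^3$ term in (3.4) and the $XS^2$ term in (3.13) are chosen rather than fixed by a symmetry. Finally, the analysis is at tree level, and we do not provide a string embedding.

## Appendix A. Mathematical Supplement

### A.1 Coordinates on $\mathcal J_N$

Use $2(\operatorname{Im}z)^2=|z|^2-\operatorname{Re}z^2$ in (3.2).

The substitution $\tau=ie^\Phi$, $z=ie^{\Phi/2}S$ gives the Kähler potential (3.4), plus $\operatorname{Re}(S^2-N\Phi)$.

The substitution $\tau=i(1+Y)/(1-Y)$, $z=S/(1-Y)$ gives $-N\ln\delta+Q$, plus $\operatorname{Re}\big[2N\ln(1-Y)-S^2/(1-Y)\big]$.

Both maps are global biholomorphisms, and the extra terms are removed by Kähler transformations.

### A.2 Proof of the Proposition

Write $\langle\xi,\chi\rangle=g_{a\bar b}\xi^a\bar\chi^b$. Let $\mathfrak g$ be the real Lie algebra of holomorphic Killing fields, represented by their $(1,0)$ parts. For $\xi\in\mathfrak g$, the endomorphism $A_\xi=\nabla\xi$ is anti-Hermitian, and $\xi$ is determined by $\xi(p)$ and $A_\xi(p)$. We use the standard identities

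$$[\xi,\chi]=A_\chi\xi-A_\xi\chi,\qquad\partial_w\partial_{\bar w}\langle\xi,\chi\rangle=\langle A_\xi w,A_\chi w\rangle-R_{w\bar w\xi\bar\chi}.\tag{A.1}$$

The involution $\sigma$ splits $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$. By homogeneity, the values at $p$ of the even fields fill $v^\perp$, and those of the odd fields fill $\mathbb Cv$. At $p$, the endomorphism $A_\xi$ preserves these two subspaces if $\xi$ is even and exchanges them if $\xi$ is odd.

The same splitting applies to any holomorphic isometric involution. Its even fields span the tangent spaces of its fixed set. Each component of that set is therefore homogeneous, as well as totally geodesic.

**Step 1: reduction.** We argue by induction on the dimension. In dimension one, $\mathcal M$ is complete with constant positive curvature, so it is compact and (a) holds.

Suppose a nonzero odd field $\xi$ vanishes at $p$. Then $A_\xi v=\ell w$ and $A_\xi w=-\ell v$ for some $\ell>0$ and some unit vector $w\perp v$. On the vectors orthogonal to $v$ and $w$, $A_\xi$ vanishes.

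Compose $\sigma$ with the flow of $\xi$ for time $\pi/\ell$. The result is a holomorphic isometry whose differential at $p$ is the reflection in $w$, so it is an involution commuting with $\sigma$. Its fixed hypersurface through $p$ is homogeneous, totally geodesic, invariant under $\sigma$ and tangent to $v$. Induction applied to this hypersurface gives (a) or (b), and gives (a) when $d=2$.

We may therefore assume that for each $z\in\mathbb C$ there is a unique odd field $\xi_z$ with $\xi_z(p)=zv$. It depends real-linearly on $z$. Hence there are vectors $\alpha,\beta\in v^\perp$ such that, at $p$,

$$A_{\xi_z}v=z\beta+\bar z\alpha,\qquad A_{\xi_z}w=-\big(\bar z\langle w,\beta\rangle+z\langle w,\alpha\rangle\big)v\quad(w\perp v).\tag{A.2}$$

**Step 2: curvature.** Define

$$\zeta=[\xi_1,\xi_i]\in\mathfrak g_+,\qquad\nu=\operatorname{Im}\langle\xi_i,\xi_1\rangle,\qquad C=-\tfrac i2A_\zeta .$$

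Then $C$ is Hermitian. At $p$ we have $\nu=1$, $\zeta=-2i\alpha$, and $Cv=cv$ for some real $c$.

Anti-Hermiticity gives $\partial_{\bar w}\nu=-\frac i2\langle\zeta,w\rangle$ at every point. Hence $\partial_w\partial_{\bar w}\nu=\langle Cw,w\rangle$. Comparing this with the imaginary part of (A.1), we obtain, for unit $w\perp v$,

$$R(v)=|\beta|^2-|\alpha|^2-c,\qquad R(w,v)=|\langle w,\alpha\rangle|^2-|\langle w,\beta\rangle|^2-\langle Cw,w\rangle .\tag{A.3}$$

**Step 3: the action of $\mathfrak g_+$ on $\mathfrak g_-$.** Let $\chi$ be even, with $\chi(p)=w$ and $A_\chi v=i\kappa v$. By (A.1) and (A.2), $[\chi,\xi_z]=\xi_{\rho(\chi)z}$, where

$$\rho(\chi)z=-\big(\langle w,\alpha\rangle+i\kappa\big)z-\langle w,\beta\rangle\bar z .\tag{A.4}$$

This is a representation on $\mathbb C\cong\mathbb R^2$. The Jacobi identity gives

$$[\chi,\zeta]=\big(\operatorname{tr}\rho(\chi)\big)\zeta,\qquad\operatorname{tr}\rho(\chi)=-2\operatorname{Re}\langle w,\alpha\rangle .\tag{A.5}$$

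Taking $\chi=\zeta$ in (A.4),

$$\rho(\zeta)z=2i\big(|\alpha|^2-c\big)z+2i\langle\alpha,\beta\rangle\bar z .\tag{A.6}$$

There are four cases.

*Case 1: $\alpha=0$, $c\neq0$.* By (A.5), every $\rho(\chi)$ commutes with $\rho(\zeta)=-2ic$. It is therefore complex linear, which forces $\beta=0$.

The fields $\xi_1,\xi_i,\zeta$ span a subalgebra. Its orbit through $p$ is a homogeneous complex curve tangent to $v$. The second fundamental form of this curve at $p$ is $A_{\xi_1}v=\alpha+\beta=0$. So the curve is complete with constant curvature $R(v)>0$, and hence compact. This is (a).

*Case 2: $\alpha=0$, $c=0$.* Here $\zeta(p)=0$ and $[\chi,\zeta]=0$ for all even $\chi$. Evaluating at $p$ gives $C=0$ on $v^\perp$. By (A.3), $R(v)=|\beta|^2$ and $R(\beta/|\beta|,v)=-|\beta|^2$. This is (b).

*Case 3: $\alpha\ne0$, $\rho(\zeta)\ne0$.* Some $\rho(\chi)$ has nonzero trace. By (A.5), $\rho(\zeta)$ is then nilpotent, and its kernel is a line invariant under every $\rho(\chi)$. Choose the phase of $v$ so that this line is $i\mathbb R$.

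In the basis $(1,i)$, each $\rho(\chi)$ is triangular, with diagonal entries $\ell_1,\ell_2$. Thus $[\rho(\chi),\rho(\zeta)]=(\ell_2-\ell_1)\rho(\zeta)$, while (A.5) gives the factor $\ell_1+\ell_2$. Hence

$$\ell_1=-\operatorname{Re}\langle w,\alpha+\beta\rangle=0$$

for all $w\perp v$, and so $\beta=-\alpha$. The condition $\rho(\zeta)i=0$ now reads $c=2|\alpha|^2$. By (A.3), $R(v)=-2|\alpha|^2<0$, so this case does not occur.

*Case 4: $\alpha\neq0$, $\rho(\zeta)=0$.* By (A.6), $c=|\alpha|^2$ and $\alpha\perp\beta$. Thus $R(v)=|\beta|^2-2|\alpha|^2$, and $\beta\ne0$.

Choose even fields with $\chi_0(p)=\alpha$ and $\chi(p)=\beta$. By (A.5), $[\chi,\zeta]=0$, which at $p$ reads $C\beta=-A_\chi\alpha$.

By (A.4), $\rho(\chi_0)$ is complex linear, and the coefficient of $\bar z$ in $\rho(\chi)z$ is real. The coefficient of $\bar z$ in their commutator is therefore imaginary. Applying (A.4) to $[\chi_0,\chi]$ gives

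$$\operatorname{Re}\langle A_\chi\alpha-A_{\chi_0}\beta,\beta\rangle=0 .$$

Since $A_{\chi_0}$ is anti-Hermitian and $C$ is Hermitian, it follows that $\langle C\beta,\beta\rangle=0$. By (A.3), $R(\beta/|\beta|,v)=-|\beta|^2<-R(v)$. This is (b).

**Step 4: dimension two.** Homogeneous Kähler surfaces have been classified [19], but a direct argument is short. Suppose that $d=2$ and (a) fails. Case 4 needs two orthogonal directions in $v^\perp$, so Case 2 holds.

Then $\zeta(p)=0$ and $C(p)=0$, so $\zeta\equiv0$ and $\nu\equiv1$. Thus $\mathfrak g_-$ is an abelian ideal. By transitivity, its values span a complex line at every point. We can therefore write $\xi_i=\tau\xi_1$ with $\tau$ holomorphic, and

$$\xi_1\tau=0,\qquad|\xi_1|^2\operatorname{Im}\tau=1 .$$

The identity component of the group of holomorphic isometries acts linearly on this ideal, hence on $\tau$ by real Möbius maps. So $|\partial\tau|/\operatorname{Im}\tau$ is constant. At $p$, Eq. (A.2) gives $\partial_w\tau=2i\langle w,\beta\rangle$ for $w\perp v$. With $N=1/|\beta|^2=1/R(v)$, we get $|\partial\tau|^2=4(\operatorname{Im}\tau)^2/N$ everywhere.

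Choose local coordinates $(\tau,z)$ with $\xi_1=\partial_z$ and with $z=0$ on the fixed curve of $\sigma$. The metric takes the form

$$ds^2=\frac{N|d\tau|^2}{4(\operatorname{Im}\tau)^2}+\frac{|dz+a\,d\tau|^2}{\operatorname{Im}\tau}.$$

The odd field $\xi_1$ is normal to the fixed curve, so $a=0$ at $z=0$. Invariance under $z\to z+x_1+x_2\tau$, with $x_1,x_2$ real, then gives $a=-\operatorname{Im}z/\operatorname{Im}\tau$. This is the metric (3.2).

Both manifolds are complete and real analytic, and $\mathcal J_N$ is simply connected. Hence $\mathcal J_N$ is the universal cover of $\mathcal M$. ∎
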